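\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\Alg}{\texttt{IsoRent}}
\newcommand{\Chk}{\texttt{Check}}
\newcommand{\Find}{\texttt{Find}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Yall}{Y_{\mathrm{all}}}
\newcommand{\Ymon}{Y_{\mathrm{mon}}}
\newcommand{\lS}{\underline{S}}

\title{Learning Contracts at the Rate of Posted Prices:\\
Bandit Algorithms for Totally Positive Principal-Agent Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

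\begin{document}
\maketitle

\begin{abstract}
A requester who pays for quality must choose a payment for each of $m$ outcomes without seeing how hard the workers try. Learning these payments is hard in general: the optimal regret over $T$ rounds is $T^{1-\Theta(1/m)}$, even when all workers are identical.

We show that the exponent stops depending on $m$ when the map from effort to outcomes is totally positive of order three. This condition is one step beyond the monotone likelihood ratio property. It holds for the binomial, the Gaussian and every other one-parameter exponential family, and it does not restrict the costs of effort. Suppose the workers share an unknown technology and unknown effort costs, and their reservation wages follow an arbitrary unknown distribution. We give a polynomial-time algorithm with regret $O(m\,T^{2/3}\log^{4/3}T)$ against the best combination of a base payment and a bounded bonus schedule. The exponent $2/3$ is optimal, because the case $m=1$ is posted pricing. For populations with $K$ different cost functions, total positivity of order $2K+1$ gives regret $\tilde O(\sqrt{mK}\,T^{1-1/(4K+4)})$.
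\end{abstract}

\section{Introduction}

Crowdsourcing platforms let a requester offer a base payment together with a bonus that depends on the quality of the work. A good offer has to attract workers and induce effort, and the requester knows little about either. \citet{HSV} modeled this as a repeated principal-agent problem, called \emph{dynamic contract design}. In every round a new worker sees a contract and privately chooses an effort level, and the requester sees only the outcome. They asked for lower bounds, for structural results that identify a small set of good contracts, and for special cases with clear guarantees.

The worst case is now understood. With a fixed number $m$ of outcomes, the minimax regret is $T^{m/(m+1)}$ up to logarithmic factors, and identical workers already attain it \citep{ASZ}. Thus accuracy $\epsilon$ can take $\epsilon^{-\Omega(m)}$ rounds. The remaining question is which economic structure removes this dependence on $m$; see the survey of \citet{DFT}. The main positive answer, due to \citet{CCDH}, is for identical workers and requires diminishing returns: each tail probability of the outcome must be a concave function of the cost of effort.

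A basic example is not covered. A task consists of a batch of questions whose answers the requester knows. The worker chooses how carefully to work, which sets her probability of answering a question correctly, and the outcome is her number of correct answers. The cost of care is an arbitrary unknown function, so returns need not diminish. Workers also differ in the least net pay for which they will take the task.

We obtain the optimal dependence on $T$ for a class that contains this example. Our assumption is that the matrix of outcome probabilities is \emph{totally positive of order three} ($\TP_3$): its minors of order at most three are nonnegative. Order two is the familiar monotone likelihood ratio property (MLRP), and the textbook examples of MLRP are totally positive of every order. The algorithm is not told the distributions, the costs, the number of effort levels or the distribution of reservation wages. Its regret is $O(mT^{2/3}\log^{4/3}T)$, and $\Omega(T^{2/3})$ is unavoidable even without hidden effort. In this class, moral hazard costs at most a factor $\tilde O(m)$ over posted pricing.

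The algorithm, \Alg, is organized around the worker's \emph{rent}, her expected pay minus her cost of effort. It uses three ideas.
\begin{enumerate}
\item Under $\TP_3$, a two-parameter family of bonuses is enough. Moreover, a curve of nearly constant rent in this family cannot skip over a useful effort level, so that level can be located by bisection.
\item Rent is never observed, but each outcome is an unbiased sample of its gradient. In two dimensions, $\tilde O(\epsilon^{-2})$ gradient samples determine a Lipschitz function \emph{everywhere} to within $\epsilon$. All the curves can therefore be learned at nearly the cost of learning one number.
\item A search over pairs of a rent and an effort level would be two-dimensional. We index the searches by the welfare they aim for. Then each small range of efforts is examined closely by only a few searches.
\end{enumerate}

We also treat populations with $K$ arbitrary cost functions. There, total positivity of order $2K+1$ reduces the bonus to $2K$ parameters, and the regret exponent depends on $K$ instead of $m$.

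\xhdr{Related work.}
We build on the bandit formulation of \citet{HSV}, on the theory of total positivity \citep{Karlin68}, and on dynamic pricing \citep{KL}. Section~\ref{sec:compare} compares regret bounds, and Section~\ref{sec:related} credits the tools we use.

\section{Our setting: dynamic contract design with a totally positive technology}
\label{sec:setting}

\xhdr{Static model.}
A completed task has an outcome in $\{1,\dots,m\}$. The requester's values are $0\le v_1\le\dots\le v_m\le1$. There are finitely many effort levels $a=1,\dots,n$. Effort $a$ produces an outcome with distribution $p_a$ and has cost $c_a\ge0$, where $\min_a c_a=0$. We call the matrix $(p_a(i))$ the \emph{technology}.

A contract $(\beta,y)$ consists of a base payment $\beta\in[0,1]$ and a bonus $y\in Y$, and pays $\beta+y_i$ for outcome $i$. The set $Y$ is either of
\[
\Yall=[0,1]^m,\qquad \Ymon=\{y\in[0,1]^m:\ y_1\le\dots\le y_m\}.
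\]
All results hold for both choices. Write
\[
u_y(a)=\ip{p_a}{y}-c_a,\qquad u(y)=\max_a u_y(a)\in[0,1].
\]
We call $u(y)$ the \emph{rent} of $y$, and each maximizer a \emph{best response}. A worker has a private reservation wage $\xi\in[0,1]$ and accepts the task if $\xi\le\beta+u(y)$. She then exerts the best response $a(y)$, with ties resolved by a fixed priority order on efforts. If she declines, there is no value and no payment.

\xhdr{Dynamic model.}
There are $T$ rounds. In each, the requester posts a contract to a new worker, whose reservation wage is drawn independently with distribution function $S$. He observes whether she accepts and, if so, the outcome. He knows $m$, $v$, $Y$ and $T$. He does not know $n$, the $p_a$, the $c_a$ or $S$.

\xhdr{Notation.}
The \emph{welfare} and the \emph{index} of effort $a$ are
\[
W(a)=\ip{p_a}{v}-c_a,\qquad I(a)=\textstyle\sum_i i\,p_a(i).
\]
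Every best response has $c_a\le 1$, and hence $W(a)\in[-1,1]$. The requester's expected utility is
\[
U(\beta,y)=S(R)\,\bigl(W(a(y))-R\bigr),\qquad\text{where } R=\beta+u(y)\text{ is the \emph{total rent}.}
\]
Let $\OPT$ be the maximum of $S(R)(W(a)-R)$ over all contracts and all best responses $a$. Thus the benchmark may resolve ties in the requester's favor. The zero contract shows that $\OPT\ge0$, and the maximum is attained by upper semicontinuity. The \emph{regret} is $T\cdot\OPT$ minus the requester's expected total utility.

\xhdr{Assumption: Total positivity.}
A matrix is $\TP_r$ if all its minors of order at most $r$ are nonnegative. Until Section~\ref{sec:several}, we assume that the efforts can be numbered so that the technology is $\TP_3$, and we use that numbering.

\subsection{Discussion}

\xhdr{Examples.}
Every exponential family $p_a(i)\propto h_i\exp(\lambda_a t_i)$, with $h_i\ge 0$ and with $\lambda_a$ and $t_i$ increasing, is $\TP_r$ for all $r$. The same holds for effort plus Gaussian, logistic or Laplace noise. Merging adjacent outcomes preserves the property \citep{Karlin68}. The costs are unrestricted: they need not be convex, or even increasing in $a$.

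\xhdr{Relation to earlier models.}
Our model is a case of that of \citet{HSV}, in which the type $\xi$ has costs $c_a+\xi$ and declining is the null effort. With $Y=\Ymon$, our benchmark includes all of their bounded monotone contracts. The case $m=1$ is dynamic task pricing. The case $\xi\equiv0$ is the single-agent problem of \citet{CCDH}.

\section{Our algorithm: \Alg}

\subsection{Discretization of the action space}

\xhdr{Simple bonuses.}
Let $\Omega=[0,m]^2$. For $s\in[0,m]$ put $\chi_s(i)=\min\{1,\max\{0,i-s\}\}$. The \emph{simple bonus} at $(s,t)\in\Omega$ is
\[
y^{s,t}=\begin{cases}
\max\{\chi_s-\chi_t,\,0\}&\text{if }Y=\Yall,\\
(t/m)\,\chi_s&\text{if }Y=\Ymon.
\end{cases}
\]
The first pays $1$ on an interval of outcomes, and the second pays a fixed amount above a threshold. Boundary outcomes may be paid fractionally. In both cases each coordinate of $y^{s,t}$ is nonincreasing in $s$, nondecreasing in $t$, and $1$-Lipschitz in each. The same is therefore true of $u(y^{s,t})$. Also $y^{s,0}=y^{m,t}=0$ and $y^{s,m}=\chi_s$, so the rent is $0$ at $(s,0)$ and $(m,t)$, and is $1$ at $(0,m)$.

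\xhdr{Paths of constant rent.}
Fix a scale $\Delta\in\{1,\frac12,\frac14,\dots\}$. Put $\delta=\Delta^2/4$, and take the grid of spacing $\delta$ in $\Omega$. A \emph{rent map} is a function $\hat u$ on the grid. It is \emph{accurate} if $|\hat u(s,t)-u(y^{s,t})|\le\Delta$ at every grid point.

For a \emph{level} $\ell\in[3\Delta,1-3\Delta]$, define the path $\Gamma_\ell$ as follows. It starts at the grid point $(0,t)$ with the least $t$ such that $\hat u(0,t)\ge\ell$, or at $(0,m)$ if there is none. From $(s,t)$ it moves to $(s+\delta,t)$ if $\hat u(s,t)\ge\ell$, and to $(s,t+\delta)$ otherwise. It ends when this move would leave $\Omega$. We identify points of the path with their simple bonuses.

The next lemma is the structural core of the paper. It says that the path cannot jump over an effort that some bonus induces at a lower rent, except through an effort that is about as good.

\begin{lemma}\label{lem:path}
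Suppose the rent map is accurate.
\begin{enumerate}
\item[(a)] Every $y\in\Gamma_\ell$ has $|u(y)-\ell|\le2\Delta$, and the path ends on the edge $t=m$.
\item[(b)] Let $a^*$ be a best response to some $y^*\in Y$, and suppose
$u(y^*)+3\Delta\le\ell\le W(a^*)-3\Delta$.
Call $y\in\Gamma_\ell$ \emph{poor} if $W(a(y))\le W(a^*)-\Delta$. Call a poor point \emph{low} if $a(y)<a^*$ and \emph{high} if $a(y)>a^*$. Then the first point is not high, the last point is not low, and no low point is adjacent to a high point.
\end{enumerate}
\end{lemma}

Efforts are hidden, so the algorithm compares them through their indices, which it can estimate.

\begin{lemma}\label{lem:index}
The index $I(a)$ is nondecreasing in $a$. If $a$ is a best response to some $y\in Y$, then $W(a')-W(a)\le2\,|I(a')-I(a)|$ for every $a'$.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:pathproof}.

\subsection{Description of the algorithm}

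The algorithm runs phases at scales $\Delta=1,\frac12,\dots,\Delta_{\min}$. Here $\Delta_{\min}$ is the least power of two that is at least $mT^{-1/3}\log^{4/3}T$. We assume this quantity is at most $1$, since otherwise our regret bound is trivial. The algorithm maintains
\begin{itemize}
\item an \emph{incumbent} contract, initially zero;
\item a lower bound $\theta$ on the incumbent's utility, initially $0$;
\item a lower bound $\lS$ on the function $S$, initially $0$ everywhere.
\end{itemize}
After the last phase it posts the incumbent in all remaining rounds. Throughout, $C$ is a sufficiently large absolute constant.

\xhdr{Offers and batches.}
To \emph{offer} $y\in\Gamma_\ell$ \emph{at rent} $L\ge\ell$ is to post $(L-\ell+2\Delta,\ y)$. We only do so for $L\le1$, so this is a valid contract. By Lemma~\ref{lem:path}(a), when the map is accurate its total rent lies in $[L,L+4\Delta]$.

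A \emph{batch of radius} $r$ posts one contract for $\lceil Cm^2\log T/r^2\rceil$ rounds. It records the fraction $\hat q$ of acceptances and the average utility $\hat U$. Over the accepted rounds, it records the average $\hat I$ of the outcome $i$ and the average $\hat Z$ of $v_i-y_i$. Put $\rho=r/\hat q$.

\xhdr{Step 1: the rent map.}
Let $N=\lceil Cm^2\log^2T/\Delta^2\rceil$. For $j=1,\dots,N$, draw $\omega_j$ uniformly from $\Omega$ and post $(1,y^{\omega_j})$, which every worker accepts. If the outcome is $i$, let $G_j$ be the gradient of $(s,t)\mapsto y^{s,t}_i$ at $\omega_j$.

For distinct $\zeta,\omega\in\Omega$, let $D$ be the length of the part in $\Omega$ of the ray from $\zeta$ through $\omega$, and define
\[
\kappa(\zeta,\omega)=\frac12\left(\frac{D^2}{|\zeta-\omega|^2}-1\right)(\zeta-\omega).
\]
The rent map is $\hat u(\zeta)=\hat F(\zeta)-\hat F(0,0)$, where
\[
\hat F(\zeta)=\frac1N\sum_{j:\ |\omega_j-\zeta|\ge\Delta/40}\kappa(\zeta,\omega_j)\cdot G_j .
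\]

\xhdr{Step 2: the least rent for each welfare target.}
Consider each \emph{target} $w\in[0,1]$ that is a multiple of $\Delta$. Let $L_w$ be the largest multiple $L$ of $\Delta$ such that
\begin{equation}\label{eq:valid}
3\Delta\le L\le w-3\Delta\qquad\text{and}\qquad \lS(L)\,(w-L)\ge\theta-60\Delta .
\end{equation}
Skip $w$ if there is none. All experiments for $w$ are offered at rent $L_w$. By \eqref{eq:valid}, such an offer is nearly optimal if it induces welfare near $w$. We use two subroutines.

\smallskip
$\Chk(y,\ell,w)$ offers $y\in\Gamma_\ell$ at rent $L_w$, in batches of radius $r=1,\frac12,\dots,\Delta$. Put $\hat W=\hat Z+\ell$. The check stops and \emph{rejects} at the first batch with $\hat q>0$ and $\hat W\le w-15\rho$, and reports the values $\hat I,\hat W,\rho$ of that batch. If no batch rejects, the check \emph{passes}.

\smallskip
$\Find(\ell,w)$ processes intervals $J$ of possible indices, starting with $[0,m]$. It \emph{succeeds}, and returns the bonus concerned, as soon as any check passes. It \emph{fails} if no interval is left. An interval $J$ with midpoint $\iota$ is processed as follows.
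\begin{enumerate}
\item Take the whole of $\Gamma_\ell$ as the current subpath, and check its two ends.
\item While the subpath has an interior point, check a middle point. Make it the new first point if $\hat I\le\iota$, and the new last point otherwise.
\item If one of these middle points had
\begin{equation}\label{eq:flag}
|\hat I-\iota|\le|J|\qquad\text{and}\qquad w-\hat W\le2|J|,
\end{equation}
then \emph{flag} $J$ and process both of its halves.
\end{enumerate}
A rejection gives $w-\hat W\ge15\rho\ge15\Delta$. So flagged intervals have length at least $7\Delta$, and the recursion terminates.

\smallskip
For target $w$, call $\Find(L_w,w)$, and discard $w$ if it fails. Otherwise run a binary search over the multiples $\ell$ of $\Delta$ in $[2\Delta,L_w]$, counting $\ell=2\Delta$ as a failure. It yields a level $\ell_w$ at which $\Find$ succeeded, with a failure at $\ell_w-\Delta$. Store $\ell_w$ and the bonus $y_w\in\Gamma_{\ell_w}$ that was returned.

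\xhdr{Step 3: pricing.}
For each multiple $L$ of $\Delta$, take the largest stored target $w$ with $\ell_w\le L\le L_w$, if there is one. Offer $y_w$ at rent $L$, in batches of radius $r=1,\frac12,\dots,\Delta$, and abandon the offer as soon as $\hat U+r<\theta-30\Delta$. If it is never abandoned, use the last batch to make two updates:
\begin{itemize}
\item raise $\lS(L+4\Delta)$ to $\hat q-\Delta$, if this is larger;
\item if $\hat U-\Delta>\theta$, set $\theta=\hat U-\Delta$ and make this contract the incumbent.
\end{itemize}

\subsection{Proof of Lemmas~\ref{lem:path} and~\ref{lem:index}}
\label{sec:pathproof}

A sequence \emph{contains} a word such as $(+,-,+)$ if some subsequence has these strict signs. We need the classical variation-diminishing property in the following form.

\begin{claim}\label{cl:vd}
Let $\sigma$ be $(+,-)$, $(-,+)$ or $(+,-,+)$, and let $f\in\mathbb R^m$. If the sequence $a\mapsto\ip{p_a}{f}$ contains $\sigma$, then so does $f$.
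\end{claim}

\begin{proof}
Let $\sigma$ have length $d$, and let $a_1<\dots<a_d$ realize it. Suppose $f$ does not contain $\sigma$. A greedy scan splits the outcomes into consecutive, possibly empty, blocks $B_1,\dots,B_d$ with $\sigma_kf\le0$ on $B_k$. Put $Q_{jk}=\sum_{i\in B_k}p_{a_j}(i)|f_i|$. By multilinearity, all minors of $Q$ are nonnegative. The vector $g=-Q\sigma$ has entries $\ip{p_{a_j}}{f}$, so it has the strict signs $\sigma$.

Let $M_{jk}$ be the minor of $Q$ without row $j$ and column $k$. Coordinate $k$ of the identity $\mathrm{adj}(Q)\,g=-\det(Q)\,\sigma$ reads $\sum_jM_{jk}|g_j|=-\det Q$. Hence every $M_{jk}$ is zero, and $Q$ has rank at most one. The rows of $Q$ are then nonnegative multiples of one vector. So $g$ cannot have entries of both signs, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:index}]
Let $H_k(a)=\sum_{i\ge k}p_a(i)$. For any constant $\lambda$, the sequence $i\mapsto\mathbf 1\{i\ge k\}-\lambda$ does not contain $(+,-)$. By Claim~\ref{cl:vd}, $H_k$ is nondecreasing in $a$. Since $I=\sum_kH_k$, the index is nondecreasing, and $\sum_k|H_k(a')-H_k(a)|=|I(a')-I(a)|$.

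Every effort $b$ satisfies $W(b)=u_y(b)+\ip{p_b}{v-y}$. As $u_y(a')\le u_y(a)$, we get $W(a')-W(a)\le\ip{p_{a'}-p_a}{v-y}$. Consecutive entries of $v-y$ differ by at most $2$, so summation by parts finishes the proof.
\end{proof}

\begin{claim}\label{cl:shape}
Let $y=y^{s,t}$, $z\in Y$ and $f=y-z$. Then $f$ does not contain $(+,-,+)$. If $s=0$, it does not contain $(-,+)$. If $t=m$, it does not contain $(+,-)$.
\end{claim}

\begin{proof}
Suppose $i<j<k$ with $f_i>0$ and $f_k>0$, so that $y_i>0$ and $y_k>0$. For $\Yall$ this forces $y_j=1$, and so $f_j\ge0$. For $\Ymon$ it forces $y_j=y_k$, and so $f_j\ge f_k>0$.

Let $s=0$. For $\Ymon$, the bonus $y$ is constant and $f$ is nonincreasing. For $\Yall$, $f_i<0$ implies $y_i<1$, so $y$ vanishes after $i$, and $f\le0$ there.

Let $t=m$, so that $y=\chi_s$. If $f_i>0$ then $y$ equals $1$ after $i$, and $f\ge0$ there.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
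(a) We have $\hat u(0,0)\le\Delta<\ell<\hat u(0,m)$. So the first point has rent at least $\ell-\Delta$, and the grid point below it has rent less than $\ell+\Delta$. A step in $s$ starts from rent at least $\ell-\Delta$ and lowers it by at most $\delta$. A step in $t$ starts from rent less than $\ell+\Delta$ and raises it by at most $\delta$. By induction, the rent stays within $\Delta+\delta\le2\Delta$ of $\ell$. The rent is $0$ on the edge $s=m$, so the path never reaches that edge, and it ends on $t=m$.

(b) Write $u^*=u(y^*)$ and $W^*=W(a^*)$. Fix $y\in\Gamma_\ell$. We compare it with
\[
z=(1-\tau)\,y^*+\tau v\in Y,\qquad \tau=\frac{u(y)+\delta-u^*}{W^*-u^*}.
\]
By (a) and the hypothesis on $\ell$, we have $\tau\in[\Delta,1]$. Every effort $a$ satisfies $u_z(a)=(1-\tau)u_{y^*}(a)+\tau W(a)$. In particular $u_z(a^*)=u(y)+\delta$. With $f=y-z$, this gives
\begin{equation}\label{eq:neg}
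\ip{p_{a^*}}{f}=u_y(a^*)-u_z(a^*)\le-\delta<0 .
\end{equation}
Now let $a=a(y')$, where $y'$ is a poor point equal or adjacent to $y$. Since $\|y-y'\|_\infty\le\delta$, we have $u_y(a)\ge u(y)-2\delta$. Since $u_{y^*}(a)\le u^*$ and $W(a)\le W^*-\Delta$, we have $u_z(a)\le u_z(a^*)-\tau\Delta$. Therefore
\begin{equation}\label{eq:pos}
\ip{p_a}{f}=u_y(a)-u_z(a)\ge\Delta^2-3\delta>0 .
\end{equation}
By \eqref{eq:neg} and \eqref{eq:pos}, the sequence $a\mapsto\ip{p_a}{f}$ contains $(-,+)$ if $y$ is high, and $(+,-)$ if $y$ is low. It contains $(+,-,+)$ if $y$ is low and has a high neighbor. Claims~\ref{cl:vd} and~\ref{cl:shape} exclude the first case when $s=0$, the second when $t=m$, and the third always.
\end{proof}

\section{Regret bounds and discussion}

\xhdr{The main result.}
We prove the following theorem in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $Y$ be $\Yall$ or $\Ymon$, and let $T\ge3$. For every $\TP_3$ technology, all effort costs and every distribution of reservation wages, \Alg{} has regret
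\[
O\bigl(m\,T^{2/3}\log^{4/3}T\bigr).
\]
The hidden constant is absolute, and the running time is polynomial in $m$ and $T$.
\end{theorem}

\begin{remark}
The exponent cannot be improved for any $m$. Take a single effort that always yields an outcome of value $1$. The problem is then to choose a payment $x$ that maximizes $S(x)(1-x)$, from accept-or-decline feedback. After substituting $1-x$ for $x$, this is posted pricing with i.i.d.\ buyers, where every algorithm has worst-case regret $\Omega(T^{2/3})$ \citep{KL}.
\end{remark}

\xhdr{Corollary: Identical workers.}
The base payment serves only to attract workers. In the standard single-agent model it can be dropped.

\begin{corollary}\label{cor:single}
Consider a single worker type with $\xi\equiv0$ and a $\TP_3$ technology. Restrict both the algorithm and the benchmark to payment vectors in $[0,1]^m$, or to monotone such vectors. Then regret $O(mT^{2/3}\log^{4/3}T)$ is achievable.
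\end{corollary}

\begin{proof}
The base payment affects neither participation nor effort. Simulate \Alg{}, and post only the bonus. The outcomes have the same distribution, and the utility is no smaller.
\end{proof}

The exponent is optimal here too, for every $m\ge2$. With two outcomes every technology is $\TP_3$ once the efforts are sorted, and the lower bound $\Omega(T^{2/3})$ holds for a single type \citep{Zhu,ASZ}.

\subsection{Comparison to prior work}
\label{sec:compare}

\xhdr{General instances.}
\citet{Zhu} prove the upper bound $\tilde O(\sqrt m\,T^{1-1/(2m+1)})$. \citet{ASZ} show that the minimax rate for fixed $m$ is $T^{m/(m+1)}$ up to logarithms, where $m$ counts all outcomes. These bounds need no assumptions, but they say nothing until $T$ is exponential in $m$. Theorem~\ref{thm:main} is meaningful once $T$ exceeds $m^3$ by a polylogarithmic factor.

\xhdr{Structured instances.}
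\citet{CCDH} learn a near-optimal bounded contract for a single type with polynomially many samples, under stochastic dominance and diminishing returns. Their assumptions and ours are incomparable, since they allow more technologies and we allow arbitrary costs. They do not obtain a matching lower bound on the regret, and they leave distributions over types open. \citet{BCMG} obtain regret $\tilde O(T^{4/5})$ for a constant number of efforts. The rate $T^{2/3}$ was known for linear contracts \citep{Zhu}, and for two efforts with one-dimensional types \citep{PBC}. Theorem~\ref{thm:main} attains it for unrestricted bonus schedules and any number of efforts.

\section{Proof of the main regret bound (Theorem~\ref{thm:main})}
\label{sec:proof}

As in \citet{HSV}, we first isolate a high-probability event and then argue deterministically. The expected regret of each round lies in $[0,3]$. We may therefore let all phases run to completion, even past round $T$, since this only increases the regret. By the choice of $\Delta_{\min}$, both $m$ and $1/\Delta$ are at most $T$. So the grids, the number of batches and the running time are always polynomial in $T$.

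\subsection{Analysis of the randomness}

For a posted contract $(\beta,y)$, write $q$ for the probability of acceptance and $U$ for the expected utility. Write $I$ and $W$ for the index and welfare of $a(y)$, and put $Z=\ip{p_{a(y)}}{v-y}=W-u(y)$.

\begin{definition}
An execution is \emph{clean} if every rent map is accurate and every batch of radius $r$ satisfies
\[
|\hat q-q|\le r,\qquad|\hat U-U|\le r,\qquad\hat q\,|\hat I-I|\le r,\qquad\hat q\,|\hat Z-Z|\le r.
\]
The last two conditions are void if $\hat q=0$.
\end{definition}

\begin{lemma}\label{lem:clean}
The execution is clean with probability at least $1-1/T$.
\end{lemma}

\begin{proof}
Given the past, each of the four errors in a batch is an average of independent mean-zero terms of size $O(m)$. For the third, the term is $i-I$ on acceptance and $0$ otherwise, and the fourth is analogous. Hoeffding's inequality and a union bound handle all batches.

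For the rent map, put $F(\zeta)=u(y^\zeta)$. This function and all coordinates of $y^\zeta$ are Lipschitz, so they are differentiable at almost every $\omega$. Let $a$ be the effort chosen at such a point. The function $\zeta\mapsto F(\zeta)-u_{y^\zeta}(a)$ is nonnegative and vanishes at $\omega$, so its gradient there is zero. Thus $\mathbb E[G_j\mid\omega_j]=\nabla F(\omega_j)$ almost surely. Also $|G_j|\le\sqrt2$.

Fix $\zeta$, and let $\bar F$ be the mean of $F$ on $\Omega$. Use polar coordinates $(r,\phi)$ about $\zeta$, in which $\Omega$ is given by $r\le D(\phi)$. Then
\begin{align*}
m^2\bigl(F(\zeta)-\bar F\bigr)
&=-\int\!\!\int_0^{D}r'\int_0^{r'}\partial_rF\;dr\,dr'\,d\phi\\
&=-\int\!\!\int_0^{D}\frac{D^2-r^2}{2}\,\partial_rF\;dr\,d\phi
\;=\;\int_\Omega\kappa(\zeta,\omega)\cdot\nabla F(\omega)\,d\omega .
\end{align*}
Since $D\le\sqrt2\,m$, we have $|\kappa(\zeta,\omega)|\le m^2/|\zeta-\omega|$. Put $h=\Delta/40$. Omitting the disc of radius $h$ about $\zeta$ biases $\hat F(\zeta)$ by at most $2\sqrt2\,\pi h\le\Delta/4$. Each of the $N$ terms of $\hat F(\zeta)$, counting omitted ones as zero, has size $O(m^2/\Delta)$ and second moment at most
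\[
\frac1{m^2}\int_h^{\sqrt2m}\frac{2m^4}{r^2}\,2\pi r\,dr=O(m^2\log T).
\]
This integral is only logarithmic in $1/h$ because $\Omega$ is two-dimensional. By Bernstein's inequality, $\hat F(\zeta)$ is within $\Delta/4$ of its mean except with probability $T^{-\Omega(C)}$. It is then within $\Delta/2$ of $F(\zeta)-\bar F$. Take a union bound over grid points and phases, and recall that $F(0,0)=0$.
\end{proof}

\subsection{Analysis of a clean execution}

Assume from now on that the execution is clean. The updates in Step~3 are then valid: $\lS\le S$ everywhere, and $\theta$ is at most the incumbent's utility. In particular $0\le\theta\le\OPT$.

\begin{claim}\label{cl:check}
Consider a batch of radius $r$ in $\Chk(y,\ell,w)$.
\begin{enumerate}
\item[(a)] If it rejects, then $|\hat I-I|\le\rho$, $|\hat W-W|\le3\rho$ and $w-W\ge12\rho\ge12\Delta$.
\item[(b)] If it does not reject, then $q\,(w-W)\le20r$.
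\end{enumerate}
\end{claim}

\begin{proof}
If $\hat q>0$ then $|\hat W-W|\le\rho+|\ell-u(y)|\le\rho+2\Delta\le3\rho$, which gives (a). In case (b) we get $\hat q(w-W)\le18r$, and this also holds when $\hat q=0$. Now use $|q-\hat q|\le r$ and $|w-W|\le2$.
\end{proof}

\begin{claim}\label{cl:find}
Let $a^*$ be a best response to some $y^*\in Y$, with $W(a^*)\ge w$. If $u(y^*)+3\Delta\le\ell\le L_w$, then $\Find(\ell,w)$ succeeds.
\end{claim}

\begin{proof}
Suppose it fails, so that every check rejects. Write $I^*=I(a^*)$ and $W^*=W(a^*)$. Lemma~\ref{lem:path}(b) applies because $L_w\le w-3\Delta$. By Claim~\ref{cl:check}(a), every checked point is poor. By Lemma~\ref{lem:index}, it also satisfies
\begin{equation}\label{eq:far}
|I-I^*|\ge(W^*-W)/2\ge6\rho .
\end{equation}
We show that every processed interval $J$ that contains $I^*$ is flagged. This is a contradiction, because one of its halves again contains $I^*$, while short intervals cannot be flagged.

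By Lemma~\ref{lem:path}(b), the bisection for $J$ starts with a low first point and a high last point, and it cannot end that way. So it makes some high point the first point, or some low point the last. The two cases are symmetric. In the former, $I\ge I^*$ and $\hat I\le\iota$, so
\[
0\le I-I^*\le\rho+\iota-I^*\le\rho+|J|/2 .
\]
With \eqref{eq:far}, this gives $\rho\le|J|/10$ and $|I-I^*|\le0.6\,|J|$. Hence
\[
0\le\iota-\hat I\le\iota-I^*+\rho\le|J|,\qquad
w-\hat W\le W^*-W+3\rho\le2|I-I^*|+3\rho\le2|J| .
\]
These are the conditions \eqref{eq:flag}.
\end{proof}

\begin{claim}\label{cl:count}
The phase at scale $\Delta$ performs $O(m\log^3T/\Delta)$ checks.
\end{claim}

\begin{proof}
Suppose a call with target $w$ flags $J$. The point responsible has $15\rho\le w-\hat W\le2|J|$. So its effort satisfies $|I-\iota|\le2|J|$ and $|W-w|\le3|J|$. If a call with target $w'$ flags the same $J$, then Lemma~\ref{lem:index}, applied to the two efforts, gives
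\[
|w-w'|\le3|J|+2\cdot4|J|+3|J|=14|J| .
\]
Since $|J|\ge\Delta$, only $O(|J|/\Delta)$ targets can flag $J$, and each makes $O(\log T)$ calls to $\Find$.

There are $m/|J|$ intervals of each length $|J|$, and $O(\log T)$ lengths. So the phase has $O(m\log^2T/\Delta)$ flags. Every processed interval is either the root of one of the $O(\log T/\Delta)$ calls or a half of a flagged interval. Each takes $O(\log T)$ checks.
\end{proof}

Fix an optimal contract $(\beta^*,y^*)$ and a best response $a^*$ that attain $\OPT$. Put $W^*=W(a^*)$, $R^*=\beta^*+u(y^*)$ and $q^*=S(R^*)$, so that $\OPT=q^*(W^*-R^*)$. Let $L^\Delta$ be the multiple of $\Delta$ in $[R^*+3\Delta,R^*+4\Delta)$.

\begin{claim}\label{cl:progress}
After the phase at scale $\Delta$, we have $\theta\ge\OPT-31\Delta$. If $\OPT\ge30\Delta$, we also have $\lS(L^\Delta+4\Delta)\ge q^*-2\Delta$.
\end{claim}

\begin{proof}
We use induction on the phases. If $\OPT<30\Delta$, the claim follows from $\theta\ge0$. So assume $\OPT\ge30\Delta$, which implies $W^*-R^*\ge30\Delta$. Let $w^*$ be $W^*$ rounded down to a multiple of $\Delta$.

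We first show that $L_{w^*}$ exists and is at least $L^\Delta$. If $\OPT<60\Delta$, then $\theta-60\Delta<0$, and $L^\Delta$ itself satisfies \eqref{eq:valid}. Otherwise the second assertion held in the previous phase. It provides a multiple $L\in[R^*+14\Delta,R^*+16\Delta)$ of $\Delta$ with $\lS(L)\ge q^*-4\Delta$. Then $L\le w^*-3\Delta$, and
\[
\lS(L)(w^*-L)\ge q^*(W^*-R^*-17\Delta)-4\Delta\ge\OPT-21\Delta\ge\theta-60\Delta .
\]
So $L$ satisfies \eqref{eq:valid}, and $L\ge L^\Delta$.

By Claim~\ref{cl:find}, $\Find(\ell,w^*)$ succeeds whenever it is called with $\ell\in[L^\Delta,L_{w^*}]$. Hence $\ell_{w^*}\le L^\Delta\le L_{w^*}$. At rent $L^\Delta$, Step~3 therefore offers $y_w$ for some $w\ge w^*$ with $L_w\ge L^\Delta$.

This bonus passed a check in which the probability of acceptance was at least $S(L_w)\ge q^*$. By Claim~\ref{cl:check}(b), its welfare $W$ satisfies $q^*(w-W)\le20\Delta$. In Step~3 its total rent $R$ lies in $[R^*,R^*+8\Delta]$. So
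\[
q^*(W-R)\ge q^*(W^*-R^*-9\Delta)-20\Delta\ge\OPT-29\Delta>0 .
\]
Since $S(R)\ge q^*$, the offer has utility $U\ge\OPT-29\Delta$. It is never abandoned, because $\hat U+r\ge U\ge\theta-29\Delta$. Its last batch has $\hat U-\Delta\ge\OPT-31\Delta$ and $\hat q-\Delta\ge q^*-2\Delta$, as required.
\end{proof}

\begin{claim}\label{cl:cost}
The phase at scale $\Delta$ has regret $O(m^3\log^4T/\Delta^2)$.
\end{claim}

\begin{proof}
Step~1 has regret at most $3N$. By Claim~\ref{cl:progress}, $\theta\ge\OPT-62\Delta$ throughout the phase.

We show that a batch of radius $r$ has regret $O(r)$ per round. This is trivial for $r=1$. For $r<1$, the same offer has survived a batch of radius $2r$. In Step~3, this gives $U\ge\theta-30\Delta-4r$. In a check, the total rent lies in $[L_w,L_w+4\Delta]$, so $q\ge\lS(L_w)$. Then \eqref{eq:valid} and Claim~\ref{cl:check}(b) give
\[
U\ge q\,(w-L_w)-4\Delta-q\,(w-W)\ge\theta-64\Delta-40r .
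\]
In both cases $\OPT-U=O(r)$, because $r\ge\Delta$.

A batch of radius $r$ thus has regret $O(m^2\log T/r)$, and all the batches of one offer have regret $O(m^2\log T/\Delta)$. Step~3 makes $O(1/\Delta)$ offers, and Claim~\ref{cl:count} bounds the number in Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Executions that are not clean contribute $O(1)$. In a clean execution, the phases have total regret $O(m^3\log^4T/\Delta_{\min}^2)$ by Claim~\ref{cl:cost}. The remaining rounds have regret at most $31\Delta_{\min}T$ by Claim~\ref{cl:progress}. Both terms are $O(mT^{2/3}\log^{4/3}T)$.
\end{proof}

\section{Application to several cost functions}
\label{sec:several}

We now let workers differ in ability. There are $K$ unknown cost functions $c^1,\dots,c^K$, where $K$ is known. Each worker draws one of them together with a reservation wage, from an arbitrary joint distribution. The technology is common, but a cost function may exclude efforts by making them expensive. As before, $\OPT$ is the supremum of the requester's expected utility over contracts and best responses.

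\begin{theorem}\label{thm:several}
Let $Y$ be $\Yall$ or $\Ymon$. If the technology is $\TP_{2K+1}$, there is an algorithm with regret
\[
O\bigl(\sqrt{mK\log T}\;T^{1-1/(4K+4)}\bigr).
\]
\end{theorem}

For exponential families, the hypothesis holds for every $K$. The proof rests on a reduction to $2K$ parameters.

\begin{lemma}\label{lem:few}
Let the technology be $\TP_{2K+1}$, let $y\in Y$, and let $A$ be a set of at most $K$ efforts. Then some $y'\in Y$ is a sum of $K$ simple bonuses and satisfies $\ip{p_a}{y'}\le\ip{p_a}{y}$ for all $a$, with equality on $A$.
\end{lemma}

\begin{proof}
By repeating a row, we may assume that some effort lies outside $A$. We may also assume that all minors of order at most $2K+1$ are positive. Indeed, such matrices are dense among $\TP_{2K+1}$ matrices \citep{Whitney},\footnote{Multiply on both sides by the matrices $(\eta^{(i-j)^2})$, which have positive minors and tend to the identity as $\eta\to0$. By Cauchy--Binet, all minors of order at most $\min\{2K+1,\text{rank}\}$ become positive. If the rank is too small, slightly increase the top left entry, which raises the rank and keeps the matrix $\TP_{2K+1}$, and repeat.} and the conclusion passes to limits by compactness. The argument below does not need the rows to sum to one.

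Let $y'$ minimize $\sum_a\ip{p_a}{y'}$ over $Y$, subject to the stated inequalities and equalities. By linear programming duality, $y'$ minimizes $\ip{h}{\cdot}$ over all of $Y$, where $h=\sum_a\mu_ap_a$ and $\mu_a\ge1$ for $a\notin A$. We claim that
\begin{equation}\label{eq:forbidden}
\text{there are no outcomes }i_0<\dots<i_{2K}\text{ with }(-1)^l\,h(i_l)\le0\text{ for all }l .
\end{equation}

Suppose there are. Group the nonzero $\mu_a$ into maximal runs of equal sign, with signs $\sigma_1,\dots,\sigma_d$. At most $K$ runs are negative. So $d\le2K+1$, and $d\le 2K$ if $\sigma_1<0$. Hence we can choose $d$ consecutive terms $j_1<\dots<j_d$ of the sequence $(i_l)$ with $\sigma_l\,h(j_l)\le0$ for all $l$. Let $Q_{lk}$ be the sum of $|\mu_a|\,p_a(j_l)$ over run $k$. All minors of $Q$ are positive, so $(Q^{-1})_{kl}$ has sign $\sigma_k\sigma_l$. Since $Q\sigma=(h(j_l))_l$, we get
\[
1=\sigma_1^2=\sum_l|(Q^{-1})_{1l}|\;\sigma_l\,h(j_l)\le0 .
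\]
This contradiction proves \eqref{eq:forbidden}.

Let $Y=\Yall$. Then $y'_i>0$ implies $h(i)\le0$, and $y'_i<1$ implies $h(i)\ge0$. Scan the outcomes in order. Open a group at the first outcome with $y'_i>0$, close it at the next outcome with $y'_i<1$ (or at $m$), and repeat after that outcome. By \eqref{eq:forbidden}, there are at most $K$ groups. The restriction of $y'$ to a group is a simple bonus, and $y'$ vanishes outside the groups.

Let $Y=\Ymon$. Write $y'=\sum_k\gamma_k\chi_{k-1}$ with $\gamma_k\ge0$ and $\sum_k\gamma_k\le1$. If $\gamma_k>0$, then $k$ minimizes the tail sum $\sum_{i\ge k}h(i)$ over $k\in\{1,\dots,m+1\}$. So $h(k)\le0$, and $h(k-1)\ge0$ if $k>1$. By \eqref{eq:forbidden}, the support of $\gamma$ does not contain $K+1$ pairwise nonadjacent elements. It is therefore covered by $K$ disjoint sets, each consisting of at most two adjacent indices. Each set contributes one simple bonus.
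\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
Put $\epsilon=\sqrt{3mK}\,T^{-1/(4K+4)}$. We may assume $\epsilon\le1$. Take any contract $(\beta,y)$ and a best response for each cost function, and apply Lemma~\ref{lem:few} to these $K$ efforts. They remain best responses to $y'$, with the same expected payments and the same rents. So it suffices to compete with contracts whose bonus is a sum $\sum_ky^{s_k,t_k}\in Y$.

Round $\beta$ down to a multiple of $\epsilon^2$. Round each $s_k$ up and each $t_k$ down, to a multiple of $\epsilon^2/K$ or to $m$. The bonus stays in $Y$, and the payment vector moves from $x$ to some $x'$ with $\|x-x'\|_\infty\le3\epsilon^2$. Now consider the valid contract with payments $x''=(1-\epsilon)x'+\epsilon v$.

Fix a worker, and treat declining as an action with no value and no payment. Let $a$ be an optimal action for her under $x$, and let $b$ be her choice under $x''$. Let $\pi(\cdot)$ be the requester's expected utility from an action under $x'$. The worker's utility under $x''$ is her utility under $x'$ plus $\epsilon\pi$. Under $x'$, action $b$ beats $a$ by at most $6\epsilon^2$. Hence $\pi(b)\ge\pi(a)-6\epsilon$. The requester receives $(1-\epsilon)\pi(b)$, which is at least his utility from $a$ under $x$, minus $10\epsilon$.

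So one of the contracts $x''$ is $10\epsilon$-optimal. Their number is at most $M=(3mK/\epsilon^2)^{2K+1}=T^{(4K+2)/(4K+4)}$. Run \texttt{UCB1} on them, which has regret $O(\sqrt{MT\log T})$ against the best of $M\le T$ arms with bounded rewards \citep{ACF}. Adding $10\epsilon T$ gives the theorem.
\end{proof}

\section{Related work}
\label{sec:related}

\xhdr{Contract theory.}
\citet{Jewitt} used total positivity to justify the first-order approach, which replaces the worker's optimization by a local condition. We keep all incentive constraints, and the worker's problem may have many local optima. Threshold contracts under MLRP and limited liability go back to \citet{Innes}. For $K=1$ and $Y=\Yall$, Lemma~\ref{lem:few} is essentially the classical optimality of interval tests for two-sided hypotheses \citep{Karlin57}, with a bonus read as a test. \citet{STR} make a related connection between contracts and tests. Private reservation wages are the random participation of \citet{RS}.

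\xhdr{Learning contracts.}
Moving a contract slightly toward the value vector is a standard way to make it robust \citep{DRT,Zhu,CCDH}. We use it in Section~\ref{sec:several}, and also to build the comparison bonus in Lemma~\ref{lem:path}. Outcomes have been used before as derivative information about the worker's problem, along threshold contracts by \citet{CCDH} and under the first-order approach by \citet{Zuo}. The identity behind our rent map is the usual representation of a function by a potential of its gradient \citep[Chapter~7]{GT}.

\xhdr{Sequential decision problems.}
Refining only the promising intervals follows the zooming idea of \citet{KSU} and \citet{HSV}. Here the intervals are ranges of an unobserved effort rather than sets of contracts. Lemma~\ref{lem:path} is what makes it possible to search them.

\section{Conclusions}

With a technology that is totally positive of order three, an optimal contract can be learned with the same exponent as an optimal posted price. This holds for any number of outcomes and efforts, any costs, and any distribution of reservation wages. Our results have three limits.

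\medskip\noindent
1. The bound in Theorem~\ref{thm:main} is tight in $T$ up to logarithms, but we have no matching lower bound in $m$. The factor $m$ comes from the size of $\Omega$ and from estimating the index.

\medskip\noindent
2. We do not claim that the exponent in Theorem~\ref{thm:several} is optimal. For $K=1$ it is not, by Theorem~\ref{thm:main}. It would be useful to find the right dependence on $K$, and to allow each type its own technology.

\medskip\noindent
3. We prove nothing about MLRP alone. In Theorem~\ref{thm:main}, minors of order three are used exactly once, to show that a low point and a high point cannot be adjacent. Any other model of workers that guarantees Lemmas~\ref{lem:path} and~\ref{lem:index} would give the same regret bound.

\end{document}
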